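\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathscr M}
\newcommand{\LL}{\mathscr L}
\newcommand{\PT}{\mathsf T}
\newcommand{\PR}{\mathsf R}
\newcommand{\ad}{\operatorname{ad}\mathcal P}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{The Yang-Mills-Higgs-Schr\"odinger flow in all dimensions with rough initial data}
\author{Claude}
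\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local well-posedness of the Yang-Mills-Higgs-Schr\"odinger flow with compact K\"ahler fiber over any closed K\"ahler manifold of real dimension $m$. The connection and the section lie in $H^s$ with $s>(m+1)/2$, on a level of the moment map of class $H^{s+1}$, and uniqueness is unconditional. After an explicit motion along gauge orbits is removed, no condition on the level is needed. The previous result, due to Chen and Song, is for $m=2$ with the connection in $H^4$ and the section in $H^3$. The proof also applies to the Schr\"odinger flow from any closed Riemannian manifold of dimension $m\ge2$ into any compact K\"ahler manifold, where it lowers the exponent $m/2+5/6$ obtained by Tu and Zhou on flat tori to $m/2+1/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

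\subsection{The YMHS flow and examples}

Throughout, $(\Si,\omega,g,j)$ is a closed K\"ahler manifold of real dimension $m\ge2$, $G$ is a compact connected Lie group, and $\mathcal P\to\Si$ is a principal $G$-bundle. The fiber $(M,\Omega,h,J)$ is a compact K\"ahler manifold on which $G$ acts by holomorphic isometries, with equivariant moment map $\mu:M\to\mathfrak g$. Fix a central element $c\in\mathfrak g$. To a connection $A$ on $\mathcal P$ and a section $\phi$ of $\F=\mathcal P\times_GM$ one attaches
\[
\mathcal E=\frac12\int_\Si\big(|D_A\phi|^2+|F_A|^2+|\mu(\phi)-c|^2\big)\,dx,
\qquad \Psi=\Lambda_\omega F_A+\mu(\phi)-c .
\]
These are the Yang-Mills-Higgs functional and the moment map of the gauge group. The space of pairs carries the complex structure $\mathcal J=(-j,J)$, where $jb=b\circ j$ for a $1$-form $b$. The \emph{Yang-Mills-Higgs-Schr\"odinger (YMHS) flow} of Chen and Song \cite{CS} is the flow of the Hamiltonian vector field $\Z=-\mathcal J\n\mathcal E$:
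\begin{equation}\label{YMHS}
\begin{cases}
\p_tA=j(D_A^*F_A+\phi^*D_A\phi),\\
\p_t\phi=-J\big(\n_A^*D_A\phi+(\mu(\phi)-c)\n\mu(\phi)\big).
\end{cases}
\end{equation}

Up to a topological constant, $\mathcal E$ is the sum of $\frac12\norm{\Psi}_{L^2}^2$ and
\[
\mathcal H=\int_\Si\big(|\dbar_A\phi|^2+2|F_A^{0,2}|^2\big)\,dx .
\]
The first summand only generates a motion along gauge orbits. We call the flow of $\X=-\mathcal J\n\mathcal H$ the \emph{reduced flow}:
\begin{equation}\label{RED}
\begin{cases}
\p_tA=2j\big(D_A^*(F_A^{2,0}+F_A^{0,2})+\phi^*\dbar_A\phi\big),\\
\p_t\phi=-2J\dbar_A^*\dbar_A\phi .
\end{cases}
\end{equation}
This reduction appears in \cite[Section 3.2]{CS} under the condition $F_A^{0,2}=0$, which is automatic on a surface. We do not impose that condition. Two special cases show what the system contains.
\begin{itemize}
\item \textbf{The Schr\"odinger flow.} For trivial $G$, both flows become
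\begin{equation}\label{SF}
\p_t\phi=J(\phi)\tau_g(\phi),
\end{equation}
where $\tau_g$ is the tension field. This equation makes sense over any Riemannian manifold.
\item \textbf{The Hamiltonian Yang-Mills flow.} If $M$ is a point, \eqref{RED} reads $\p_tA^{0,1}=-2i\dbar_A^*F_A^{0,2}$. It is stationary when $m=2$. When $m\ge4$ it is a degenerate Schr\"odinger system for the connection.
\end{itemize}

\subsection{Related works}

Chen and Song \cite{CS} solved \eqref{YMHS} locally when $\Si$ is a Riemann surface, for $(A_0,\phi_0)\in H^{k+1}\times H^k$ and integers $k\ge3$. They proved uniqueness among solutions with $(A,\p_tA,\phi)$ bounded in $H^2\times H^1\times H^3$ and $\Psi(0)\in W^{1,3}$. Their estimates rely on the fact that, on a surface, the conserved quantity $\Psi$ controls the whole curvature. For the abelian model with the noncompact fiber $\mathbb C$, which is not treated here, see Demoulini \cite{Dem} and Zhao \cite{Zh}.

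For the Schr\"odinger flow on a closed manifold, Ding and Wang \cite{DW} proved local existence in $H^k$ for integers $k>m/2+1$. McGahagan \cite{McG} and Song and Wang \cite{SW} obtained uniqueness by comparing first derivatives through parallel transport. On $\R^m$ much more is known, including global results for small critical data \cite{BIKT}. The closest low regularity result on a compact domain is that of Tu and Zhou \cite{TZ}, for flat tori. They reach $s>m/2+5/6$ for compact K\"ahler targets, and $s>m/2+1/2$ when the target is $\mathbb S^2$ and $m\ge3$. Their solutions are unique as limits of smooth solutions.

\subsection{Main results}

Fix a smooth connection $A_{ref}$ and write $A=A_{ref}+a$ and $U=(a,\phi)$. Let $\M^s$ be the set of pairs $U$ of class $H^s$, as defined in Section \ref{s-sob}. All constants may depend on the geometric data and on $A_{ref}$.

\begin{thm}\label{t-exist}
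Let $s>\frac{m+1}2$, $r\in[s,s+1]$ and $R>0$. There is $T=T(s,R)>0$ with the following property. If
\begin{equation}\label{data}
U_0\in\M^s,\qquad \Psi_0:=\Psi(U_0)\in H^r,
\end{equation}
and $\norm{U_0}_{H^s}\le R$, then the YMHS flow \eqref{YMHS} has a solution
\[
(a,\phi)\in C([0,T];H^{r-1}\times H^s)
\]
with initial value $U_0$ and with $\Psi\equiv\Psi_0$. It depends continuously on $(U_0,\Psi_0)\in H^s\times H^r$.

If \eqref{data} also holds for some $s'\ge s$ and $r'\in[s',s'+1]$, then this solution lies in $C([0,T];H^{r'-1}\times H^{s'})$, with the same $T$. It is smooth if $U_0$ is smooth.
\end{thm}

\begin{rmk}
The data of \cite[Theorem 1.1]{CS} satisfy \eqref{data} with $m=2$ and $s=r=k\ge3$. For $r=s+1$, and in particular on the level $\Psi=0$, no derivative is lost. The exponent $r-1$ is optimal: if $m=2$, $G=U(1)$ and $M$ is a point, the solution is $A(t)=A_0-t\,d\Psi_0$.
\end{rmk}

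Uniqueness needs no condition beyond boundedness in $H^s$.

\begin{thm}\label{t-unique}
Let $s>\frac{m+1}2$ and let $U_1,U_2\in L^\infty([0,T];\M^s)$ have norm at most $R$. Suppose either that both solve \eqref{RED}, or that both solve \eqref{YMHS} and $\Psi(U_1(0))=\Psi(U_2(0))$. Then
\[
\sup_{0\le t\le T}\norm{U_1(t)-U_2(t)}_{L^2}\le C(s,R,T)\norm{U_1(0)-U_2(0)}_{L^2}.
\]
In particular, each flow has at most one solution in $L^\infty([0,T];\M^s)$ with a given initial value.
\end{thm}

For $m=2$ and $s=2$ this contains \cite[Theorem 1.3]{CS}. It applies to the solution in Theorem \ref{t-exist} whenever $r-1>\frac{m+1}2$, and so always when $r=s+1$. For smaller $r$ we make no uniqueness claim for \eqref{YMHS}.

Theorem \ref{t-exist} is deduced from the next result, which has no hypothesis on $\Psi_0$. Put
\[
\B(U)=1+\norm{D_A\phi}_{L^\infty}+\norm{F_A^{0,2}}_{L^\infty}.
\]

\begin{thm}\label{t-red}
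Let $s>\frac{m+1}2$ and $R>0$. There is $T=T(s,R)>0$ such that every $U_0\in\M^s$ with $\norm{U_0}_{H^s}\le R$ is the initial value of a unique solution $U\in C([0,T];\M^s)$ of \eqref{RED}. This solution conserves $\Psi$ and has $\B(U)\in L^2(0,T)$. If $U_0\in\M^\rho$ with $\rho\ge s$, then $U\in C([0,T];\M^\rho)$,
\begin{equation}\label{tame}
\sup_{0\le t\le T}\norm{U(t)}_{H^\rho}\le C(\rho,s,R)\,(1+\norm{U_0}_{H^\rho}),
\end{equation}
and $U_0\mapsto U$ is continuous from $H^\rho$ to $C([0,T];H^\rho)$ on this set of data.
\end{thm}

\begin{thm}\label{t-SF}
Let $\Si$ be any closed Riemannian manifold of dimension $m\ge2$ and let $M$ be a compact K\"ahler manifold. For $s>\frac{m+1}2$, the conclusions of Theorems \ref{t-unique} and \ref{t-red} hold for the Schr\"odinger flow \eqref{SF} in $H^s(\Si,M)$, with $A$ and $\Psi$ omitted.
\end{thm}

The scaling exponent is $m/2$. The range $m/2<s\le(m+1)/2$ is not covered here.

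The proofs rest on three estimates. The first is a high order energy estimate with growth rate $\B^2$. The pair $u=(F_A^{0,2},\dbar_A\phi)$ satisfies a covariant Schr\"odinger equation with no source term. Together with $\Psi$ and the divergence of $a$, it controls $U$ elliptically. The equation for the divergence loses a derivative, and we repair this with a paraproduct correction. This is a normal form in the sense of Shatah \cite{Sh}; a separate treatment of the curl-free part of a connection in temporal gauge appears in \cite{Tao}. Smooth solutions then come from parabolic regularization, as in \cite{DW,CS}.

The second estimate bounds $\B$ in $L^2(0,T)$. In holomorphic coordinates on $M$ the equation for $\phi$ is semilinear, and we apply the Strichartz inequality of Burq, G\'erard and Tzvetkov \cite{BGT} on time intervals that shrink with the frequency. This way of combining energy and Strichartz estimates is taken from Koch and Tzvetkov \cite{KT}. It was used for Schr\"odinger maps on $\R^2$ by Kato \cite{Ka} and by Kenig and Nahmod \cite{KN}.

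The third estimate bounds the $L^2$ distance of two solutions, again with growth rate $\B^2$. It is a nonlinear form of the familiar $L^2$ bound for the linearized Schr\"odinger flow, and it needs neither gauge fixing nor parallel transport. We pass from these estimates to rough solutions by the interpolation method described in \cite{IT,ABITZ}.

Section \ref{s-pre} fixes notation and lists the analytic tools. Section \ref{s-structure} derives the geometric identities. Section \ref{s-smooth} contains the energy estimate and the construction of smooth solutions. Theorem \ref{t-unique} is proved in Section \ref{s-unique}, and the other three theorems in Section \ref{s-rough}. Appendix \ref{s-app} proves the form of the Strichartz inequality that we use.

\section{Preliminaries}\label{s-pre}

\subsection{Covariant derivatives on bundles}

By the theorem of Moore and Schlafly \cite{MS}, $M$ embeds isometrically and equivariantly in an orthogonal representation $\R^K$ of $G$. Thus $\F$ lies in $\mathbb E=\mathcal P\times_G\R^K$, and $U$ is a section of the fixed Euclidean bundle
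\[
\mathbb V=(T^*\Si\otimes\ad)\oplus\mathbb E .
\]
All inner products are real. Signs follow \cite{CS}. For $\xi\in\mathfrak g$, the gradient of $\ip{\mu,\xi}$ at $p\in M$ is $J\xi p$, and $\ip{\phi^*v,\xi}=\ip{v,\xi\phi}$. Locally $D_A\phi=d\phi+A\phi$, and $\dbar_A\phi=\frac12(D_A\phi+JD_A\phi\circ j)$. A gauge transformation acts by $S^*(A,\phi)=(S^{-1}dS+S^{-1}AS,S^{-1}\phi)$, with infinitesimal action
\[
\Gamma_U\xi=(D_A\xi,-\xi\phi).
\]

Let $\pi_p$ be the orthogonal projection of $\R^K$ onto $T_pM$, and extend $J_p$ by zero on the normal space. We write $\pi$ and $J$ for their values along $\phi$. The induced connection on the vertical bundle $\phi^*T\F^v\subset\mathbb E$ is $\n_A=\pi D_A$. Along a path of pairs we put $\n_t=\pi\p_t$ on this bundle and $\n_t=\p_t$ on $\ad$. These connections preserve the metric and $J$. Since $\pi$ is equivariant and $\pi(d\pi)\pi=0$, every section $v$ of $\mathbb E$ satisfies
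\begin{equation}\label{proj}
\n_A(\pi v)=\pi D_Av+\pi\,d\pi(D_A\phi)(1-\pi)v .
\end{equation}

\begin{lemma}\label{l-geom}
For all $p,q\in M$,
\[
|(1-\pi_p)(p-q)|+|\pi_p(J_p-J_q)\pi_q|\le C|p-q|^2 .
\]
\end{lemma}
\begin{proof}
As functions of $q$, both expressions inside the norms vanish at $q=p$. Their differentials at that point are $-(1-\pi_p)|_{T_pM}=0$ and $-\pi(dJ)\pi=-\n J=0$. Now use Taylor's formula and the compactness of $M$.
\end{proof}

We fix a finite cover of $\Si$ by coordinate balls over which $\mathcal P$ is trivialized, and write $\p$ for coordinate derivatives in space. The symbols $Q(\phi)$ and $Q(U)$ denote smooth functions of $(x,\phi)$ and of $(x,U)$ that may change at each occurrence. They are extended smoothly off $\F$. The symbol $\#$ denotes a real multilinear contraction.

\subsection{Sobolev spaces}\label{s-sob}

Let $\n_0$ and $D_0$ be the derivatives defined by $A_{ref}$, and let $\Delta_0=-\n_0^*\n_0$. Put $\norm{V}_{H^r}=\norm{(1-\Delta_0)^{r/2}V}_{L^2}$. For $s>m/2$ set
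\[
\M^s=\{(a,\phi)\in H^s(\mathbb V):\ \phi(x)\in\F_x\text{ for all }x\}.
\]
Let $C_*^\gamma=B^\gamma_{\infty,\infty}$. We use four standard facts; see \cite[Chapter 2]{BCD} and \cite[Chapter 13]{Tay}.

\begin{itemize}
\item[(S1)] Multiplication $H^{r_1}\times H^{r_2}\to H^r$ is continuous if $r_1+r_2>0$, $r\le\min(r_1,r_2)$ and $r<r_1+r_2-m/2$.
\item[(S2)] For $s>m/2$ the map $U\mapsto Q(U)$ is continuous on $H^s$, and
\[
\norm{Q(U)}_{H^s}\le C(\norm U_{L^\infty})(1+\norm U_{H^s}).
\]
\item[(S3)] (Moser's inequality.) If $|\alpha_1|+\dots+|\alpha_p|\le d$, then
\[
\norm{\p^{\alpha_1}f_1\cdots\p^{\alpha_p}f_p}_{L^2}\le C\sum_{\nu}\norm{f_\nu}_{H^d}\prod_{\nu'\ne\nu}\norm{f_{\nu'}}_{L^\infty}.
\]
\item[(S4)] (Bony's decomposition.) A smooth bilinear bundle map $\beta$ splits into bilinear operators, $\beta(V,V')=\PT(V,V')+\PR(V,V')$, such that for $0<\theta<r$,
\begin{gather*}
\norm{\PT(V,V')}_{H^r}\le C\norm V_{L^\infty}\norm{V'}_{H^r},\qquad
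\norm{\PT(V,V')}_{H^{r-\theta}}\le C\norm V_{C_*^{-\theta}}\norm{V'}_{H^r},\\
\norm{\PR(V,V')}_{H^{r-\theta}}\le C\norm V_{H^r}\norm{V'}_{C_*^{-\theta}} .
\end{gather*}
\end{itemize}
To obtain (S4) on $\Si$, choose cutoffs with $\sum\chi^3=1$ subordinate to the cover. In each chart, apply the Euclidean paraproduct to the components of $\chi V$ and $\chi V'$, and multiply by $\chi$ and the coefficients of $\beta$. The sum over the charts is $\PT$.

Smooth pairs are dense in $\M^s$: regularize, project to the nearest point of $\F$, and use (S2).

Our only dispersive input is the following lemma, proved in Appendix \ref{s-app}.

\begin{lemma}\label{l-str}
Let $I$ be an interval of length at most $1$, let $r\in\R$, and let $\gamma<r-\frac{m-1}2$. If $f\in L^\infty(I;H^r(\Si,\mathbb C))$ and $(\p_t-i\Delta_g)f\in L^2(I;H^{r-1})$, then
\[
\norm f_{L^2C_*^\gamma}\le C(r,\gamma)\big(\norm f_{L^\infty H^r}+\norm{(\p_t-i\Delta_g)f}_{L^2H^{r-1}}\big).
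\]
\end{lemma}

\section{Structure of the YMHS flow}\label{s-structure}

\subsection{K\"ahler structure and the reduced flow}

Let $U$ be smooth. The standard energy identity \cite{Mu}, recalled in \cite[Section 3.2]{CS}, says that $\mathcal E-\mathcal H-\frac12\norm\Psi_{L^2}^2$ is constant along smooth paths of pairs. Indeed, this difference is a combination of the integrals, against powers of $\omega$, of the closed forms $\ip{F_A\wedge F_A}$ and $\Omega(D_A\phi,D_A\phi)-\ip{\mu(\phi)-c,F_A}$, whose cohomology classes do not change along a path. The gradient of $\ip{\Psi,\xi}_{L^2}$ is $(jD_A\xi,J\xi\phi)=-\mathcal J\Gamma_U\xi$. Therefore
\begin{equation}\label{split}
\Z(U)=\X(U)-\Gamma_U\Psi .
\end{equation}

Regard $\phi^*T\F^v$ as a complex bundle with $i=J$. For $q=1,2,3$ put
\[
\mathcal C^q=\Omega^{0,q}(\ad\otimes\mathbb C)\oplus\Omega^{0,q-1}(\phi^*T\F^v),
\qquad |(\alpha,v)|^2=2|\alpha|^2+|v|^2 .
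\]
The map $(b,v)\mapsto(b^{0,1},v)$ identifies the tangent space at $U$ isometrically with $\mathcal C^1$, and it carries $\mathcal J$ to $i$. Extend $\xi\mapsto\xi\phi$ complex linearly and define complex linear operators
\[
L_q:\mathcal C^q\to\mathcal C^{q+1},\qquad
L_q(\alpha,v)=\big(\dbar_A\alpha,\ \dbar_Av-(-1)^q\alpha\phi\big),\qquad q=1,2 .
\]
Set
\[
u=(F_A^{0,2},\dbar_A\phi)\in\mathcal C^2,\qquad \Box=L_1L_1^*+L_2^*L_2 .
\]
The operator $\Box$ is complex linear and formally self-adjoint. Its principal part is that of the Dolbeault Laplacian, namely $-\frac12\Delta_g$.

\begin{lemma}\label{l-complex}
We have $L_2u=0$. Along any smooth path with velocity $\dot U$ we have $\n_tu=L_1\dot U$. Consequently
\begin{equation}\label{X}
\X(U)=-2iL_1^*u .
\end{equation}
\end{lemma}
\begin{proof}
The first claim consists of the $(0,3)$ part of $D_AF_A=0$ and the $(0,2)$ part of $\pi D_AD_A\phi=F_A\phi$. The second consists of the $(0,2)$ part of $\p_tF_A=D_A\dot a$ and the $(0,1)$ part of $\n_tD_A\phi=\n_A\dot\phi+\dot a\phi$. Since $\mathcal H=\norm u_{L^2}^2$, it follows that $\n\mathcal H=2L_1^*u$.
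\end{proof}

Let $\mathcal D$ be one of $L_1,L_2,L_1^*,L_2^*$. It is the sum of an algebraic term $Q(\phi)$ and of $\n_A$ followed by a contraction built from $g$, $j$ and $i$. Because $\n_A=\pi D_A$, in a chart we have
\begin{equation}\label{local}
\begin{gathered}
u=Q(\phi)\#\p U+Q(U),\qquad \mathcal Df=Q(\phi)\#\p f+Q(U)\#f,\\
\X(U)=Q(\phi)\#\p u+Q(U)\#u .
\end{gathered}
\end{equation}
The contractions commute with $\n_t$. The commutator $[\n_t,\n_A]$ equals $[\dot a,\cdot\,]$ on $\ad$, and $R^M(\dot\phi,D_A\phi)+\pi\dot a$ on $\phi^*T\F^v$. Hence
\begin{equation}\label{comm}
[\n_t,\mathcal D]f=Q(U)\#\dot U\#f+Q(U)\#\dot U\#\p\phi\#f .
\end{equation}

\subsection{Evolution equations}

\begin{lemma}\label{l-evol}
There is a fixed smooth bilinear bundle map $\beta:\mathbb V\times\mathbb V\to\ad$ such that, whenever a smooth path has velocity $\dot U=\X(U)$,
\begin{equation}\label{evol}
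\n_tu=-2i\Box u,\qquad \p_t\Psi=0,\qquad \p_tD_0^*a=\beta(U,\dot U)+Q(\phi)\#u\#u .
\end{equation}
We also have $\p_t\Psi=0$ when $\dot U=\Z(U)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l-complex}, $\n_tu=-2iL_1L_1^*u=-2i\Box u$. For $\xi\in\Omega^0(\ad)$, the gauge invariance of $\mathcal H$ gives
\[
\ip{\p_t\Psi,\xi}_{L^2}=\ip{\mathcal J\Gamma_U\xi,\mathcal J\n\mathcal H}_{L^2}=d\mathcal H(\Gamma_U\xi)=0 .
\]
The same holds for $\Z$ by \eqref{split}, since $d\Psi(\Gamma_U\Psi)=[\Psi,\Psi]=0$.

Applying Lemma \ref{l-complex} to the path $\exp(t\xi)^*U$ gives $L_1\Gamma_U\xi=-\xi\cdot u$, where $\xi\cdot u=([\xi,F_A^{0,2}],\pi\xi\dbar_A\phi)$. Thus
\[
\ip{D_A^*\dot a-\phi^*\dot\phi,\xi}_{L^2}=\ip{\X(U),\Gamma_U\xi}_{L^2}=2\ip{iu,\xi\cdot u}_{L^2}.
\]
This is the third identity, with $\beta\big((a,\phi),(b,v)\big)=(D_0^*-D_A^*)b+\phi^*v$. The map $\beta$ is bilinear because $G$ acts linearly on $\R^K$.
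\end{proof}

Now let $s>\frac{m+1}2$. By \eqref{split}, \eqref{local}, (S1) and (S2), the maps $\X,\Z:\M^s\to H^{s-2}$ are continuous, and bounded on bounded sets. A \emph{solution in $L^\infty([0,T];\M^s)$} is an element of this space that satisfies $\p_tU=\X(U)$, or $\p_tU=\Z(U)$, in distributions. Such a solution is Lipschitz in time with values in $H^{s-2}$, so $U(t)\in\M^s$ is defined for every $t$. The chain rule $\p_tQ(U)=Q'(U)\p_tU$ holds for it, by regularization in $x$ and (S1). The maps $U\mapsto d\Psi(\X(U))$ and $U\mapsto d\Psi(\Z(U))$ are continuous from $\M^s$ to $H^{s-3}$ and vanish on smooth pairs. Hence \emph{every such solution conserves $\Psi$}.

\section{Local existence of smooth solutions}\label{s-smooth}

Fix $\sigma>\frac{m+1}2$ and an odd integer $k=2l+1\ge2\sigma$. In this section $U$ is smooth and
\[
N=1+\norm U_{H^k}.
\]
Constants implied by $\lesssim$ depend on $k$, $\sigma$ and an upper bound for $\norm U_{H^\sigma}$. Constants written $C_1$ may depend in addition on an upper bound for $\norm U_{C^1}$.

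\subsection{The energy $E_k$}

Split the map $\beta$ of Lemma \ref{l-evol} as in (S4), and define
\[
\zeta=D_0^*a-\PT(U,U),\qquad
W=\big(\Box^lu,\ \Delta_0^l\Psi,\ \Delta_0^l\zeta\big),\qquad
E_k(U)=1+\norm W_{L^2}^2 .
\]
Let $W^0$ be the same triple with $D_0^*a$ in place of $\zeta$. Through the inclusion $\phi^*T\F^v\subset\mathbb E$, both are sections of a Euclidean bundle that does not depend on $U$.

We write $\LL_d$ for any finite sum of terms
\[
Q(U)\#\p^{\alpha_1}U\#\cdots\#\p^{\alpha_p}U,\qquad p\ge0,\quad 1\le|\alpha_\nu|\le d-1,\quad \sum_\nu|\alpha_\nu|\le d .
\]
These are the lower order terms of a quasilinear operator of order $d$.

\begin{lemma}\label{l-lot}
For $d\ge2$ we have $\norm{\LL_d}_{L^2}\le C_1(1+\norm U_{H^{d-1}})$. Moreover, with $\delta=\frac1{2(k-\sigma)}$,
\[
\norm{\LL_k}_{L^2}+(1+\norm U_{C^1})\norm U_{H^{k-1}}\lesssim N^{1-\delta}.
\]
\end{lemma}
\begin{proof}
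A term of $\LL_d$ with $p\le1$ has norm $\lesssim1+\norm U_{H^{d-1}}$. For $p\ge2$, (S3) applied to $\p U$ gives the bound $\norm U_{C^1}^{p-1}\norm U_{H^{d-p+1}}$. This proves the first claim.

Put $\lambda=N^{1/(k-\sigma)}$, so that $N^{1-\delta}=\lambda^{k-\sigma-1/2}$. By interpolation, $\norm U_{H^r}\lesssim\lambda^{\max(r-\sigma,0)}$ for $r\le k$. In particular $\norm U_{H^{k-1}}\lesssim\lambda^{k-\sigma-1}$ and $\norm U_{C^1}\lesssim\norm U_{H^{\sigma+1/2}}\lesssim\lambda^{1/2}$. It remains to treat the terms of $\LL_k$ with $2\le p\le k$. Each is bounded by $\lambda$ to the power
\[
\max\Big(k-\sigma-\frac{p-1}2,\ \frac{p-1}2\Big)\le k-\sigma-\frac12,
\]
where we used $k\ge2\sigma$.
\end{proof}

\begin{lemma}\label{l-coercive}
We have $N^2\lesssim E_k\lesssim N^2$ and $\norm U_{H^{k+1}}\le C_1(\norm{\n_0W}_{L^2}+N)$.
\end{lemma}
\begin{proof}
By \eqref{local}, and by differentiating $(1-\pi)\p\phi=0$,
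\begin{equation}\label{principal}
W^0=\sum_{|\alpha|=k}Q_\alpha(\phi)\p^\alpha U+\LL_k,\qquad
(1-\pi)\p^\alpha\phi=\LL_k\quad(|\alpha|=k).
\end{equation}
We claim that the terms of order $k$ in \eqref{principal} together form a system with injective symbol on $\mathbb V$. Let $\eta\ne0$ be a real covector and let $(b,v)$ lie in the kernel of the symbol. The second group of equations says that $v$ is tangent to $M$. Since $\Box$ and $\Delta_0$ have scalar elliptic symbols, the first group then says
\[
\eta^{0,1}\otimes v=0,\qquad \eta^{0,1}\wedge b^{0,1}=0,\qquad
\Lambda_\omega(\eta\wedge b)=0,\qquad \ip{\eta,b}=0 .
\]
The first equation gives $v=0$. The second gives $b\in\operatorname{span}(\eta,j\eta)\otimes\mathfrak g$. The last two say that $b$ is orthogonal to $j\eta$ and to $\eta$. So $b=0$, which proves the claim.

The injectivity is uniform because $\F$ is compact. The coefficients are bounded in $C^{1/2}$ in terms of $\norm U_{H^\sigma}$. Freezing them on small balls and using Plancherel's theorem gives the usual elliptic estimate
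\[
\norm U_{H^k}\lesssim\norm{W^0}_{L^2}+\norm{\LL_k}_{L^2}+\norm U_{H^{k-1}}.
\]
By (S4), $\norm{W-W^0}_{L^2}\lesssim\norm U_{H^{k-1}}$. Lemma \ref{l-lot} now gives $N\lesssim\norm W_{L^2}+N^{1-\delta}$, and hence $N^2\lesssim E_k$. The reverse inequality follows directly from \eqref{principal}.

For the last claim, differentiate \eqref{principal} once and repeat the argument. The lower order terms satisfy $\norm{\LL_{k+1}}_{L^2}+\norm{W-W^0}_{H^1}\le C_1N$.
\end{proof}

\subsection{Uniform estimates for $E_k$}

\begin{prop}\label{p-energy}
For every smooth pair $U$ we have $|dE_k(\X(U))|\lesssim\B(U)^2E_k(U)$.
\end{prop}
\begin{proof}
Take a smooth path through $U$ with velocity $\dot U=\X(U)$, and compute at that instant. In a chart put $w=(1,u,\p\phi)$. By \eqref{local}, (S2) and (S3),
\[
\norm w_{L^\infty}\lesssim\B\lesssim1+\norm U_{C^1},\qquad \norm w_{H^{k-1}}\lesssim N .
\]
Consider a term of the form
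\begin{equation}\label{cubic}
Q(U)\#\p^{\alpha_1}U\#\cdots\#\p^{\alpha_p}U\#\p^{\gamma_1}w\#\p^{\gamma_2}w\#\p^{\gamma_3}w,
\qquad \sum|\alpha_\nu|+\sum|\gamma_\nu|\le k-1 .
\end{equation}
By (S3) and Lemma \ref{l-lot}, its $L^2$ norm is
\[
\lesssim\B^2\norm w_{H^{k-1}}+\B^3\norm U_{H^{k-1}}\lesssim\B^2N .
\]

We treat the three components of $W$ in turn. By \eqref{evol},
\[
\n_t\Box^lu=-2i\Box(\Box^lu)+[\n_t,\Box^l]u .
\]
The first term is $L^2$-orthogonal to $\Box^lu$. The second is a sum of expressions
\[
\mathcal D_1\cdots\mathcal D_{\nu-1}[\n_t,\mathcal D_\nu]\mathcal D_{\nu+1}\cdots\mathcal D_{2l}u .
\]
By \eqref{local} and \eqref{comm}, the commutator in the middle is multiplication by $Q(U)\#\p w\#w+Q(U)\#w\#w$. The other factors contribute at most $2l-1=k-2$ derivatives. So each expression is a sum of terms \eqref{cubic}, and $|\p_t\norm{\Box^lu}_{L^2}^2|\lesssim\B^2N^2$.

The component $\Delta_0^l\Psi$ has zero time derivative.

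For the last component, \eqref{evol} and $\beta=\PT+\PR$ give
\[
\p_t\zeta=\PR(U,\dot U)-\PT(\dot U,U)+Q(\phi)\#u\#u .
\]
The term $\PT(U,\dot U)$, which would lose a derivative, has cancelled. By \eqref{local},
\[
\dot U=\p(Q(\phi)\#u)+Q(U)\#w\#w,
\]
so $\norm{\dot U}_{C_*^{-1}}\lesssim\B^2$. By (S4) with $r=k$ and $\theta=1$, the first two terms of $\p_t\zeta$ are $\lesssim\B^2N$ in $H^{k-1}$. The derivatives of the third term up to order $k-1$ are sums of terms \eqref{cubic}. Hence $\norm{\p_t\Delta_0^l\zeta}_{L^2}\lesssim\B^2N$, and Lemma \ref{l-coercive} finishes the proof.
\end{proof}

\subsection{The perturbed flow}

We use a viscosity term that is not gauge invariant:
\begin{equation}\label{perturbed}
\p_tU=\X(U)+\ep\Y(U),\qquad \Y(U)=(\Delta_0a,\pi\Delta_0\phi),\qquad 0<\ep\le1 .
\end{equation}

\begin{lemma}\label{l-visc}
For every smooth pair $U$ we have $dE_k(\Y(U))\le C_1E_k(U)$.
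\end{lemma}
\begin{proof}
In a chart, $\Y=g^{pq}\p_p\p_qU+\LL_2$. By \eqref{principal}, both $dW^0(\Y)$ and $\Delta_0W^0$ have the form
\[
\sum_{|\alpha|=k}Q_\alpha(\phi)g^{pq}\p_p\p_q\p^\alpha U+\LL_{k+2},
\]
with the same leading term. So their difference is $\LL_{k+2}$. Next, $\norm\Y_{C_*^{-1}}\le C_1$, and (S4) gives
\[
\norm{\PT(U,U)}_{H^{k+1}}+\norm{\PT(\Y,U)+\PT(U,\Y)}_{H^{k-1}}\le C_1(1+\norm U_{H^{k+1}}).
\]
Lemmas \ref{l-lot} and \ref{l-coercive} now yield $\norm{dW(\Y)-\Delta_0W}_{L^2}\le C_1(\norm{\n_0W}_{L^2}+N)$. Therefore
\[
dE_k(\Y)\le-2\norm{\n_0W}_{L^2}^2+C_1N(\norm{\n_0W}_{L^2}+N)\le C_1N^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{p-smooth}
Every smooth pair $U_0$ is the initial value of a smooth solution of \eqref{RED} on some interval $[0,T_0]$ with $T_0>0$.
\end{prop}
\begin{proof}
Let $P_\eta=\eta^{0,1}\wedge\cdot$ on $\mathcal C^1$. By \eqref{X}, the principal symbol of the right side of \eqref{perturbed} is
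\[
-\ep|\eta|^2-2\mathcal JP_\eta^*P_\eta .
\]
The second term is skew-symmetric, because $P_\eta^*P_\eta$ is symmetric and commutes with $\mathcal J$. Write $\phi=\exp_{\phi_0}v$ with the fiberwise exponential map. Then \eqref{perturbed} is a quasilinear system for the section $(a,v)$ of a vector bundle, and it is strongly parabolic while $v$ is small. Such a system has a smooth local solution for smooth data \cite[Chapter 15]{Tay}. The solution $U_\ep$ continues as long as all its Sobolev norms stay bounded.

Consider the largest interval in $[0,1]$ starting at $0$ on which $U_\ep$ exists and $\norm{U_\ep}_{H^{\sigma+1}}\le\norm{U_0}_{H^{\sigma+1}}+1$. There $\norm{U_\ep}_{C^1}$ and $\B(U_\ep)$ are bounded. By Proposition \ref{p-energy}, Lemmas \ref{l-coercive} and \ref{l-visc}, and Gronwall's inequality, every $H^k$ norm of $U_\ep$ is bounded there independently of $\ep$. By the equation, so are all time derivatives. In particular $\norm{U_\ep(t)-U_0}_{H^{\sigma+1}}\le Ct$, so the interval contains some $[0,T_0]$ independent of $\ep$. By the Arzel\`a-Ascoli theorem, a subsequence converges smoothly as $\ep\to0$ to a solution of \eqref{RED}.
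\end{proof}

\section{Uniqueness of the YMHS flow}\label{s-unique}

By \eqref{split}, the two flows can be written together as
\begin{equation}\label{both}
\p_tU=\X(U)-\kappa\,\Gamma_U\Psi,\qquad \kappa\in\{0,1\}.
\end{equation}

\subsection{Estimate of $\B$}

The next proposition does not assume that $\B$ is finite. This is what makes uniqueness unconditional.

\begin{prop}\label{p-B}
Let $\sigma>\frac{m+1}2$ and $T\le1$. If $U\in L^\infty([0,T];\M^\sigma)$ solves \eqref{both} and has norm at most $R$, then $\int_0^T\B(U)^2\,dt\le C(\sigma,R)$.
\end{prop}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $\sigma$ and $R$. The identities below are computed for smooth pairs. They extend to $U$ by density, (S1), and the chain rule from Section \ref{s-structure}.

\emph{Step 1: the curvature.} By \eqref{X},
\[
\dot a^{0,1}=-2i\dbar_A^*F_A^{0,2}+Q(\phi)\#u-\kappa\dbar_A\Psi .
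\]
Apply $\dbar_A$ and use $\dbar_AF_A^{0,2}=0$ to get
\[
\p_tF_A^{0,2}=-2i(\dbar_A\dbar_A^*+\dbar_A^*\dbar_A)F_A^{0,2}+\dbar_A(Q(\phi)\#u)-\kappa[F_A^{0,2},\Psi].
\]
Let $f$ be a component of $F_A^{0,2}$ in a smooth local frame, multiplied by a cutoff. Then
\[
(\p_t-i\Delta_g)f=\p(Q(U)\#u)+Q(U)\#\p u+Q(U)\#u+Q(U)\#u\#\Psi .
\]
Both $u$ and $\Psi$ are bounded in $L^\infty H^{\sigma-1}$, so by (S1) the right side is bounded in $L^\infty H^{\sigma-2}$. Lemma \ref{l-str} with $r=\sigma-1$ allows some $\gamma>0$. Hence $F_A^{0,2}$ is bounded in $L^2L^\infty$.

\emph{Step 2: localization of the section.} Since $\p_tU$ is bounded in $H^{\sigma-2}$, interpolation shows that $U$ is bounded in $C^{1/4}([0,T];H^{\sigma-1/2})$, and $H^{\sigma-1/2}\subset C^0$. Also $U$ is bounded in $L^\infty C^{1/2}$. So $\phi$ has a controlled modulus of continuity in $(t,x)$.

Fix finitely many holomorphic charts of $M$, with compact subsets whose interiors cover $M$. We can cover $[0,T]\times\Si$ by a bounded number of sets $I\times B$, where $B$ is a ball of radius depending only on $\sigma$ and $R$, such that in a fixed trivialization $\phi(I\times2B)$ lies in one of these compact subsets. Let $z$ be the vector of holomorphic coordinates of $\phi$ on $I\times2B$. By (S2) it is bounded in $L^\infty H^\sigma_{loc}$.

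In these coordinates $J$ is the constant $i$, and on functions $2\dbar^*\dbar=-\Delta_g$. The equation $\p_t\phi=-2J\dbar_A^*\dbar_A\phi+\kappa\Psi\phi$ therefore becomes
\begin{equation}\label{chart}
(\p_t-i\Delta_g)z=Q(U)\#\p z\#\p z+Q(U)\#\p U+Q(U).
\end{equation}

\emph{Step 3: iteration.} Choose an irrational $\tau$ with $0<\tau<\sigma-\frac{m+1}2$, and put $\theta_\nu=\frac12-\nu\tau$, which is never zero. Choose cutoffs $\chi_\nu\in C_c^\infty(2B)$ equal to $1$ on $B$, with $\chi_\nu=1$ near the support of $\chi_{\nu+1}$. We claim that
\begin{equation}\label{iterate}
\chi_\nu z\ \text{ is bounded in }\ L^2(I;C_*^{1-\theta_\nu})
\end{equation}
for all $\nu$ up to and including the first one with $\theta_\nu<0$.

For $\nu=0$ this follows from $H^\sigma\subset C_*^{1/2}$. Suppose that \eqref{iterate} holds and $\theta_\nu>0$. Since $\theta_\nu\le\frac12<\sigma-1$, (S4) gives
\[
\norm{\p(\chi_\nu z)\#\p(\chi_\nu z)}_{H^{\sigma-1-\theta_\nu}}
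\le C\norm{\chi_\nu z}_{C_*^{1-\theta_\nu}}\norm{\chi_\nu z}_{H^\sigma}.
\]
Multiplication by $Q(U)$ is bounded on $H^{\sigma-1-\theta_\nu}$. The remaining terms of \eqref{chart} and the commutator $[\Delta_g,\chi_{\nu+1}]z$ are bounded in $L^\infty H^{\sigma-1}$. Thus $(\p_t-i\Delta_g)(\chi_{\nu+1}z)$ is bounded in $L^2H^{\sigma-1-\theta_\nu}$. Lemma \ref{l-str} with $r=\sigma-\theta_\nu$ and $\gamma=1-\theta_\nu+\tau$ gives \eqref{iterate} for $\nu+1$.

At the last step $C_*^{1-\theta_\nu}\subset C^1$. So $\p\phi$ is bounded in $L^2(I;L^\infty(B))$. Since $a$ is bounded in $L^\infty$, the same holds for $D_A\phi$.
\end{proof}

\subsection{Estimate of the difference of two pairs}

\begin{lemma}\label{l-diff}
Let $\sigma>\frac{m+1}2$, and let $U_1,U_2\in\M^\sigma$ have $\B_\nu=\B(U_\nu)<\infty$. Then
\[
|\ip{\X(U_1)-\X(U_2),U_1-U_2}|\le C(\B_1^2+\B_2^2)\norm{U_1-U_2}_{L^2}^2,
\]
where the bracket is the pairing of $H^{-1}$ with $H^1$.
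\end{lemma}
\begin{proof}
Put $V=(b,v)=U_1-U_2$, $F_\nu=F_{A_\nu}$ and $\varphi_\nu=D_{A_\nu}\phi_\nu$. Let $\pi_\nu$ and $J_\nu$ be the values of $\pi$ and $J$ along $\phi_\nu$. Since $\X(U_\nu)$ is tangent at $U_\nu$, we may replace $v$ by $\pi_\nu v$ when pairing with it. By \eqref{X} and the identity $2J_\nu\dbar_{A_\nu}\phi_\nu=J_\nu\varphi_\nu-j\varphi_\nu$,
\begin{equation}\label{weak}
-\ip{\X(U_\nu),V}=\int_\Si\Big(4\ip{iF_\nu^{0,2},(D_{A_\nu}b)^{0,2}}
+\ip{J_\nu\varphi_\nu-j\varphi_\nu,\ \n_{A_\nu}(\pi_\nu v)+b\phi_\nu}\Big)dx .
\end{equation}
This formula extends from smooth $U_\nu$ and $V$ to those of class $H^\sigma$ by density.

Direct expansion gives the exact identities
\[
D_{A_\nu}b=F_1-F_2\pm\tfrac12[b\wedge b],\qquad
D_{A_\nu}v+b\phi_\nu=\varphi_1-\varphi_2\pm bv,
\]
with the upper sign for $\nu=1$. By \eqref{proj} and Lemma \ref{l-geom},
\[
\n_{A_\nu}(\pi_\nu v)=\pi_\nu D_{A_\nu}v+O(\B_\nu|v|^2).
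\]
The projection in front of $D_{A_\nu}v$ may be dropped in \eqref{weak}, because the other factor is tangent. So the integrand of \eqref{weak} equals
\[
4\ip{iF_\nu^{0,2},F_1^{0,2}-F_2^{0,2}}+\ip{J_\nu\varphi_\nu-j\varphi_\nu,\varphi_1-\varphi_2}+O(\B_\nu^2|V|^2).
\]
Subtract the case $\nu=2$ from the case $\nu=1$. The terms containing $i$ and $j$ vanish by skew-symmetry. Apart from the errors, what is left is
\[
\ip{J_1\varphi_1-J_2\varphi_2,\varphi_1-\varphi_2}=\ip{\varphi_1,\pi_1(J_1-J_2)\pi_2\varphi_2}.
\]
By Lemma \ref{l-geom} this is $O(\B_1\B_2|v|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t-unique}}

The difference $V=(b,v)=U_1-U_2$ lies in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. Hence $\norm V_{L^2}^2$ is absolutely continuous, with derivative $2\ip{\p_tV,V}$. If $\kappa=1$, conservation of the moment map gives $\Psi(U_1)=\Psi(U_2)=\Psi_0$ at all times. In that case
\[
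\Gamma_{U_1}\Psi_0-\Gamma_{U_2}\Psi_0=([b,\Psi_0],-\Psi_0v)
\]
is pointwise orthogonal to $V$. So for both flows, Lemma \ref{l-diff} gives
\[
\frac d{dt}\norm V_{L^2}^2\le C\big(\B(U_1)^2+\B(U_2)^2\big)\norm V_{L^2}^2
\]
for almost every $t$. Proposition \ref{p-B}, applied on subintervals of length at most $1$, bounds the integral of the coefficient. Gronwall's inequality completes the proof. \qed

\section{Local existence for rough data}\label{s-rough}

\subsection{Proof of Theorem \ref{t-red}}

Fix $\sigma$ with $\max(\frac{m+1}2,s-2)<\sigma<s$.

\emph{Step 1: smooth solutions.} Let $U$ be a smooth solution of \eqref{RED} on $[0,T']$, where $T'\le1$, with $\norm{U(t)}_{H^\sigma}\le R'$. Propositions \ref{p-energy} and \ref{p-B} and Lemma \ref{l-coercive} give
\begin{equation}\label{high}
\sup_{0\le t\le T'}\norm{U(t)}_{H^k}\le C(k,\sigma,R')(1+\norm{U(0)}_{H^k})
\end{equation}
for every odd $k\ge2\sigma$. Together with Proposition \ref{p-smooth}, this shows that a smooth solution continues as long as its $H^\sigma$ norm stays bounded.

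\emph{Step 2: regularization of the data.} Let $P_\nu$ be the spectral projection of $1-\Delta_0$ on $\mathbb V$ to the eigenvalues at most $4^\nu$. Then $\norm{(1-P_\nu)U_0}_{L^\infty}\le C2^{-\nu/2}R$. So for $\nu\ge\nu_0(s,R)$ we may project the second component of $P_\nu U_0$ to the nearest point of $\F$. This gives a smooth pair $U_0^\nu$. By the choice of the nearest point and by (S2),
\begin{equation}\label{approx}
\norm{U_0^\nu-U_0}_{L^2}\le2\norm{(1-P_\nu)U_0}_{L^2},\qquad
\norm{U_0^\nu}_{H^r}\le C(r,R)(1+\norm{P_\nu U_0}_{H^r})
\end{equation}
for $r>m/2$. In particular $\norm{U_0^\nu}_{H^\sigma}\le R_1$ for some $R_1=R_1(s,R)$. Let $U^\nu$ be the maximal smooth solution with initial value $U_0^\nu$.

Suppose $U_0\in H^\rho$ with $\rho\ge s$. Fix an odd $k\ge2\rho$ and put
\[
e_\nu(U_0)=2^{\rho\nu}\norm{(1-P_\nu)U_0}_{L^2}+2^{(\rho-k)\nu}(1+\norm{P_\nu U_0}_{H^k}).
\]
Expanding in eigenfunctions and summing geometric series gives
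\begin{equation}\label{envelope}
\norm{e(U_0)}_{\ell^2}\le C(1+\norm{U_0}_{H^\rho}),\qquad
\norm{e(U_0)-e(U_0')}_{\ell^2}\le C\norm{U_0-U_0'}_{H^\rho}.
\end{equation}
We also need the following summation rule:
\begin{equation}\label{sum}
\Big\Vert\sum_\nu f_\nu\Big\Vert_{H^\rho}^2\le C\sum_\nu d_\nu^2,\qquad
d_\nu=2^{\rho\nu}\norm{f_\nu}_{L^2}+2^{(\rho-k)\nu}\norm{f_\nu}_{H^k}.
\end{equation}
It follows from Young's inequality for sequences, because $2^{\rho n}\norm{(P_n-P_{n-1})f_\nu}_{L^2}\le C2^{-\rho|n-\nu|}d_\nu$.

\emph{Step 3: a common interval of existence.} Fix $\nu_1\ge\nu_0$. Suppose that the solutions $U^\nu$ with $\nu_0\le\nu\le\nu_1$ exist on $[0,T']$, where $T'\le1$, and satisfy
\begin{equation}\label{boot}
\norm{U^\nu(t)}_{H^\sigma}\le R_1+1 .
\end{equation}
On this interval, \eqref{high}, Theorem \ref{t-unique} and \eqref{approx} give
\begin{equation}\label{two}
\norm{U^\nu}_{H^k}\le C2^{(k-\rho)\nu}e_\nu,\qquad
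\norm{U^{\nu+1}-U^\nu}_{L^2}\le C2^{-\rho\nu}e_\nu,
\end{equation}
for indices in the given range. Here and below, $C$ depends only on $\rho$, $s$ and $R$. Apply \eqref{sum} to the differences $U^{n+1}-U^n$, and bound $U^{\nu_0}$ by \eqref{two}. For $\nu_0\le\nu\le\nu'\le\nu_1$ we obtain
\begin{equation}\label{cauchy}
\norm{U^{\nu'}-U^\nu}_{H^\rho}\le C\Big(\sum_{n\ge\nu}e_n^2\Big)^{1/2},\qquad
\norm{U^\nu}_{H^\rho}\le C(1+\norm{U_0}_{H^\rho}).
\end{equation}

First take $\rho=s$. Then $U^\nu$ is bounded in $H^s$ and $\p_tU^\nu$ is bounded in $H^{s-2}$. By interpolation,
\[
\norm{U^\nu(t)-U_0^\nu}_{H^\sigma}\le C(s,R)\,t^{(s-\sigma)/2}.
\]
Choose $T=T(s,R)\le1$ so that the right side is at most $\frac12$ for $t\le T$. For $T'\le T$ this strictly improves \eqref{boot}. By continuity in time and Step 1, these finitely many solutions exist on $[0,T]$ and satisfy \eqref{boot} there. Since $\nu_1$ was arbitrary, \eqref{two} and \eqref{cauchy} hold on $[0,T]$ for all $\nu\ge\nu_0$, and for every $\rho\ge s$ with $U_0\in H^\rho$.

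\emph{Step 4: the limit.} By \eqref{cauchy}, $U^\nu$ converges in $C([0,T];\M^\rho)$. The limit $U$ has initial value $U_0$ and satisfies \eqref{tame}. It solves \eqref{RED} because $\X$ is continuous. Uniqueness, the bound on $\B$ and the conservation of $\Psi$ were proved above.

It remains to prove continuous dependence. Let $U_0'\to U_0$ in $H^\rho$, with $\norm{U_0'}_{H^s}\le R$, and mark the corresponding solutions with primes. By \eqref{cauchy} and \eqref{envelope}, uniformly on $[0,T]$,
\[
\norm{U'-U}_{H^\rho}\le\norm{U'^{\,\nu}-U^\nu}_{H^\rho}
+C\Big(\sum_{n\ge\nu}e_n(U_0)^2\Big)^{1/2}+C\norm{U_0'-U_0}_{H^\rho}.
\]
For fixed $\nu$, the difference $U'^{\,\nu}-U^\nu$ tends to zero in $C([0,T];L^2)$ by Theorem \ref{t-unique}. It is bounded in $H^k$ by \eqref{two}, so it also tends to zero in $C([0,T];H^\rho)$. Letting $\nu\to\infty$ afterwards completes the proof. \qed

\subsection{Proof of Theorem \ref{t-exist}}

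We first check that \eqref{YMHS} makes sense for $(a,\phi)\in H^{s-1}\times H^s$. Since $s>\frac{m+1}2\ge\frac32$, (S1) gives continuous products
\[
H^{s-1}\times H^{s-1}\to H^{s-2},\qquad H^{s-1}\times H^{s-2}\to H^{s-3}.
\]
Hence $D_A\phi\in H^{s-1}$, $F_A\in H^{s-2}$, $\Psi\in H^{s-2}$ and $\Z(U)\in H^{s-3}$ all depend continuously on $(a,\phi)\in H^{s-1}\times H^s$.

Let $\tilde U$ be the solution of \eqref{RED} given by Theorem \ref{t-red}, and define
\begin{equation}\label{formula}
U(t)=\exp(-t\Psi_0)^*\tilde U(t).
\end{equation}
By (S1) and (S2), the map $(t,\xi,\tilde U)\mapsto\exp(-t\xi)^*\tilde U$ is continuous from $\R\times H^r\times\M^s$ to $H^{r-1}\times H^s$ when $s\le r\le s+1$. The claims on regularity and continuous dependence therefore follow from Theorem \ref{t-red}.

To verify the equation, let $\tilde U^\nu\to\tilde U$ be the smooth solutions constructed above, and take smooth $\xi_\nu\to\Psi_0$ in $H^s$. The smooth paths $V^\nu=\exp(-t\xi_\nu)^*\tilde U^\nu$ converge to $U$ in $C([0,T];H^{s-1}\times H^s)$. By the gauge equivariance of $\X$ and by \eqref{split},
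\[
\p_tV^\nu=\X(V^\nu)-\Gamma_{V^\nu}\xi_\nu=\Z(V^\nu)+\Gamma_{V^\nu}\big(\Psi(V^\nu)-\xi_\nu\big).
\]
Since $\tilde U^\nu$ conserves $\Psi$,
\[
\Psi(V^\nu)-\xi_\nu=\operatorname{Ad}_{\exp(t\xi_\nu)}\big(\Psi(U_0^\nu)-\xi_\nu\big)\longrightarrow0
\quad\text{in } C([0,T];H^{s-1}).
\]
In the limit, $\p_tU=\Z(U)$ in distributions and $\Psi(U)=\Psi_0$. \qed

\subsection{Proof of Theorem \ref{t-SF}}

Take $U=\phi$, delete $a$, $F_A^{0,2}$, $\Psi$ and $\zeta$, and replace the definitions of Section \ref{s-structure} by
\[
\mathcal C^q=\Omega^{q-1}(\phi^*TM),\qquad i=J,\qquad
u=\tfrac1{\sqrt2}\,d\phi,\qquad L_q=\tfrac1{\sqrt2}\,d^\n .
\]
These need no complex structure on $\Si$. The Levi-Civita connection of $M$ is torsion free, so $L_2u=0$ and $\n_tu=L_1\dot\phi$. Also $\X=-2iL_1^*u=J\tau_g(\phi)$, and $\Box$ has principal part $-\frac12\Delta_g$. Thus \eqref{local}, \eqref{comm} and the first identity of \eqref{evol} hold as before.

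After Section \ref{s-structure}, the complex structure of $\Si$ was used in three places.
\begin{itemize}
\item In Lemma \ref{l-coercive} and Proposition \ref{p-smooth} it entered through the symbol of $L_1$. This is now $v\mapsto\eta\otimes v/\sqrt2$, which is injective and commutes with $J$.
\item In Proposition \ref{p-B}, Step 1 disappears. Equation \eqref{chart} still holds, because in holomorphic coordinates on $M$ the tension field is $\Delta_gz+Q(\phi)\#\p z\#\p z$.
\item In Lemma \ref{l-diff}, formula \eqref{weak} holds with the terms containing $F_\nu$, $b$ and $j$ omitted.
\end{itemize}
The rest of the proofs of Theorems \ref{t-unique} and \ref{t-red} uses only that $\Si$ is closed and $m\ge2$. \qed

\appendix

\section{A Strichartz estimate with a rough source term}\label{s-app}

We use the following theorem of Burq, G\'erard and Tzvetkov \cite[Section 2]{BGT}; see also \cite[(1.8)]{HQ}. Let $\Si$ be a closed Riemannian manifold of dimension $m\ge2$, and let $2<p<\infty$ and $\frac2p+\frac mq=\frac m2$. If $\lambda\ge1$ and $f$ is a combination of eigenfunctions of $\sqrt{1-\Delta_g}$ with eigenvalues in $[\lambda,2\lambda)$, then
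\begin{equation}\label{BGT}
\norm{e^{it\Delta_g}f}_{L^p([0,1/\lambda];L^q)}\le C\norm f_{L^2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l-str}]
As $p$ decreases to $2$, the ratio $m/q$ tends to $m/2-1$. So we can choose $p>2$ and $\rho<r-\frac12$ with $\rho-\frac mq>\gamma$. Put
\[
v=(1-\Delta_g)^{\rho/2}f,\qquad y=(\p_t-i\Delta_g)v,
\]
and let $v_\lambda$ and $y_\lambda$ be their spectral pieces in $[\lambda,2\lambda)$, for dyadic $\lambda\ge1$.

Divide $I$ into $\lambda$ intervals $I'$ of length at most $1/\lambda$. On each of them, H\"older's inequality in time, Duhamel's formula and \eqref{BGT} give
\[
\norm{v_\lambda}_{L^2(I';L^q)}\le\norm{v_\lambda}_{L^p(I';L^q)}
\le C\big(\norm{v_\lambda}_{L^\infty(I;L^2)}+\lambda^{-1/2}\norm{y_\lambda}_{L^2(I';L^2)}\big).
\]
Square and sum over the intervals to get
\begin{align*}
\norm{v_\lambda}_{L^2(I;L^q)}
&\le C\big(\lambda^{1/2}\norm{v_\lambda}_{L^\infty L^2}+\lambda^{-1/2}\norm{y_\lambda}_{L^2L^2}\big)\\
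&\le C\lambda^{\rho+\frac12-r}\big(\norm f_{L^\infty H^r}+\norm{(\p_t-i\Delta_g)f}_{L^2H^{r-1}}\big).
\end{align*}
The exponent of $\lambda$ is negative, so the sum over $\lambda$ converges and bounds $v$ in $L^2L^q$. The Sobolev embedding $\norm f_{C_*^\gamma}\le C\norm v_{L^q}$ finishes the proof.
\end{proof}

\end{document}
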